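\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{kg}{Theorem (Khintchine--Groshev)}

\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\nz}{\setminus\{\vv 0\}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The Khintchine--Groshev theorem without monotonicity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beresnevich and Velani showed that the Khintchine--Groshev theorem for $m$
linear forms in $n$ variables needs no monotonicity hypothesis once $nm>1$,
even if the solutions are required to be coprime. We give a short proof from
first principles that treats all such $(n,m)$ together, including Gallagher's
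case $n=1$. It uses no zero-one law, no M\"obius inversion and no count of
primitive vectors. The hypothesis $nm>1$ enters once, in a union bound that
succeeds because $\sum_{d\ge2}d^{-(n+m-1)}<1$.
\end{abstract}

\section{Introduction}

Fix positive integers $n$ and $m$, and identify $\I^{nm}:=[0,1]^{nm}$ with the
set of $n\times m$ matrices with entries in $[0,1]$. We write $|\cdot|$ both
for the supremum norm of a vector and for the Lebesgue measure of a set, and we
put $\R^+:=[0,\infty)$. For $\psi:\N\to\R^+$, the set $\cA_{n,m}(\psi)$
consists of those $\vv X\in\I^{nm}$ for which the inequality
\begin{equation}\label{main}
|\vv q\vv X+\vv p|<\psi(|\vv q|)
\end{equation}
has infinitely many solutions in row vectors $\vv p\in\Z^m$ and
$\vv q\in\Z^n\nz$. Its measure is the subject of the following classical result.

\begin{kg}
The set $\cA_{n,m}(\psi)$ has measure zero if
$\sum_{h\ge1}h^{n-1}\psi(h)^m$ converges. It has measure one if this series
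diverges and $\psi$ is monotonic.
\end{kg}

Duffin and Schaeffer \cite{DS} showed that the second assertion can fail for
non-monotonic $\psi$ when $n=m=1$. No other pair $(n,m)$ behaves in this way.
This is due to Gallagher \cite{G} for $n=1$, follows from work of Schmidt
\cite{Sch} or of Sprind\v{z}uk \cite{Spr} for $n\ge3$, and was proved by
Beresnevich and Velani \cite{BV} for $n=2$. The combined statement is the main
theorem of \cite{BV}.

\begin{theorem}\label{t1}
If $nm>1$ and $\psi:\N\to\R^+$ satisfies
$\sum_{h\ge1}h^{n-1}\psi(h)^m=\infty$, then $|\cA_{n,m}(\psi)|=1$.
\end{theorem}

More is proved in \cite{BV}. Write $\gcd(\vv p,\vv q)$ for the greatest common
divisor of all $m+n$ coordinates of $\vv p$ and $\vv q$, and define
$\cA'_{n,m}(\psi)$ by admitting only those solutions of \eqref{main} with
$\gcd(\vv p,\vv q)=1$. This is a subset of $\cA_{n,m}(\psi)$, so the next
statement contains Theorem~\ref{t1}.

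\begin{theorem}\label{t2}
If $nm>1$ and $\psi:\N\to\R^+$ satisfies
$\sum_{h\ge1}h^{n-1}\psi(h)^m=\infty$, then $|\cA'_{n,m}(\psi)|=1$.
\end{theorem}

Our purpose is to simplify the proof of Theorem~\ref{t2}. The argument in
\cite{BV} finds, by M\"obius inversion, the exact measure of the set of $\vv X$
admitting a coprime solution with a given $\vv q$. It sums these measures in
three separate cases, using counts of primitive vectors and, for $(n,m)=(2,1)$,
a convolution identity for Euler's function. Overlap estimates quoted from
\cite{G,Spr} and the divergence Borel--Cantelli lemma then give positive
measure. Full measure comes from the zero-one law of \cite{BV01}.

Later work offers other routes. Allen and Ram\'irez \cite{AR} proved an
inhomogeneous form of Theorem~\ref{t1} for $nm>2$, and the two remaining cases
were settled by Kim \cite{K} and by Allen, Hauke-Treuer and Ram\'irez
\cite{AHR}. Kim's argument reaches the coprime sets without a zero-one law, but
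it still rests on the three-case summation \cite[Lemma~10]{BV}. Ram\'irez
\cite[\S2.3]{R} deduced the cases $m>1$ of Theorem~\ref{t1} from Gallagher's
theorem by means of a general bootstrapping theorem.

The proof below keeps the second moment method and the coprime sets. The
simplification comes from averaging over $\vv q$ \emph{before} dealing with
coprimality. Take $\vv q=(h,q_2,\dots,q_n)$ with $1\le q_i\le h$. A divisor $d$
of $h$ divides $\gcd(\vv p,\vv q)$ only if it divides each of the $n+m-1$ free
integers
$$
q_2,\dots,q_n,\ p_1,\dots,p_m ,
$$
and it makes no difference which of these belong to $\vv q$ and which to
$\vv p$. Hence the coprimality condition discards a proportion at most
$\sum_{d\ge2}d^{-(n+m-1)}$ of the solutions, and this is less than $2/3$
whenever $nm>1$. The same bound holds inside any fixed box for large $h$
(Lemma~\ref{mass}), so that one application of the Cauchy--Schwarz inequality
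yields full measure. A single union bound thus replaces the exact formula and
the three-case summation, and it also makes the zero-one law unnecessary.

Bounding the density of non-coprime pairs by $\sum_{d\ge2}d^{-2}$ is folklore,
but we have not seen it used in this way for Theorem~\ref{t2}. The other
ingredients are known in substance, and we include short proofs of them.
Lemma~\ref{full} is a version of the principle that quasi-independence and
equidistribution together give full measure, for which see
\cite[Proposition~1]{AR}, \cite[\S2]{BHV} and \cite[Theorem~4]{K}. Periodicity
is used in \cite{AR} much as it is in Lemma~\ref{box}. Lemma~\ref{overlap} is
\cite[Lemma~9]{BV} with an explicit constant, and the idea behind it, that
distinct reduced fractions are separated, goes back to \cite{DS,G}.

Theorem~\ref{t2} is proved in \S\S\ref{prelim}--\ref{estimates}. In
\S\ref{multi} we obtain the multivariable theorems of \cite{BV} from the same
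estimates.

\section{Preliminaries}\label{prelim}

We may suppose that $\psi\le1/2$. Indeed, passing to $\min\{\psi,1/2\}$ can only
shrink $\cA'_{n,m}(\psi)$. The series still diverges, since either finitely many
terms change or infinitely many of the new terms are at least $2^{-m}$.

Call $U\subset\I^{nm}$ \emph{elementary} if it is a finite disjoint union of
boxes with sides parallel to the axes. We use two textbook facts.
\begin{itemize}
\item[(F1)] For every measurable $K\subset\I^{nm}$ and every $\eta>0$ there is
an elementary set $U$ with $|K\triangle U|<\eta$.
\item[(F2)] If $A$ is an integer $k\times n$ matrix of rank $k$ and $\vv X$ is
uniformly distributed in $\I^{nm}$, then $A\vv X\bmod 1$ is uniformly
distributed in $(\R/\Z)^{km}$. (The map is a surjective homomorphism of tori,
so the image measure is translation invariant.)
\end{itemize}

The first lemma reduces Theorem~\ref{t2} to two measure estimates.

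\begin{lemma}\label{full}
Let $Z_1,Z_2,\dots$ be disjoint finite sets. For each $\vv q$ in their union,
let $E_{\vv q}\subset\I^{nm}$ be a measurable set and let
$v_{\vv q}\ge|E_{\vv q}|$ be a real number. Put
$w_h:=\sum_{\vv q\in Z_h}v_{\vv q}$. Suppose that $\sum_h w_h=\infty$ and that
\begin{itemize}
\item[\rm(i)] there is a constant $C>0$ with
$|E_{\vv q}\cap E_{\vv r}|\le Cv_{\vv q}v_{\vv r}$ whenever $\vv q\ne\vv r$;
\item[\rm(ii)] for every elementary set $U$, we have
$\sum_{\vv q\in Z_h}|E_{\vv q}\cap U|\ge\frac13w_h|U|$ for all large $h$.
\end{itemize}
Then almost every point of $\I^{nm}$ lies in $E_{\vv q}$ for infinitely many
$\vv q$.
\end{lemma}

\begin{proof}
Fix $H\in\N$, and let $K$ be the set of points lying in no $E_{\vv q}$ with
$\vv q\in\bigcup_{h\ge H}Z_h$. It suffices to show that $|K|=0$. Given
$\eta>0$, take $U$ as in (F1). Choose $M\ge H$ so that the inequality in (ii)
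holds for all $h\ge M$, and then choose $N$ so that $W:=w_M+\dots+w_N\ge1$. Let
$F$ be the sum of the indicator functions of the sets $E_{\vv q}$ with
$\vv q\in Z_M\cup\dots\cup Z_N$. By (i),
$$
\int F^2\ \le\ W+CW^2\ \le\ (1+C)W^2 .
$$
Since $F$ vanishes on $K$, condition (ii) and the Cauchy--Schwarz inequality give
$$
\tfrac13W|U|\ \le\ \int_UF\ =\ \int_{U\setminus K}F\ \le\ W\sqrt{(1+C)\eta}\,.
$$
Thus $|K|\le\eta+|U|\le\eta+3\sqrt{(1+C)\eta}$. Now let $\eta\to0$.
\end{proof}

For $\vv q\in\Z^n\nz$ and $0\le\delta\le1/2$, put
\begin{align*}
B(\vv q,\delta)&:=\{\vv X\in\I^{nm}:|\vv q\vv X+\vv p|<\delta
   \text{ for some }\vv p\in\Z^m\},\\
B'(\vv q,\delta)&:=\{\vv X\in\I^{nm}:|\vv q\vv X+\vv p|<\delta
   \text{ for some }\vv p\in\Z^m\text{ with }\gcd(\vv p,\vv q)=1\}.
\end{align*}
By (F2),
\begin{equation}\label{size}
|B'(\vv q,\delta)|\le|B(\vv q,\delta)|=(2\delta)^m .
\end{equation}
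We also need a local form of this equality. Below, $\|y\|$ is the distance from
$y$ to $\Z$.

\begin{lemma}\label{box}
For every elementary set $U$ there is a constant $c$ such that, for all
$\vv q\in\Z^n\nz$ and $0\le\delta\le1/2$, the measure
$|B(\vv q,\delta)\cap U|$ lies between the two numbers
$$
(2\delta)^m\Big(|U|\pm\frac{c}{|\vv q|}\Big).
$$
\end{lemma}

\begin{proof}
By additivity we may take $U$ to be a box. Then $B(\vv q,\delta)\cap U$ is a
product, over the $m$ columns of $\vv X$, of sets
$\{\vv x\in U_j:\|\vv q\vv x\|<\delta\}$, where the $U_j$ are boxes in
$[0,1]^n$. Pick $i$ with $|q_i|=|\vv q|$, and fix all coordinates of $\vv x$
except $x_i$. The condition $\|\vv q\vv x\|<\delta$ has period $1/|\vv q|$ in
$x_i$ and holds on a proportion $2\delta$ of each period. Within an interval of
length $\ell$ it therefore holds on a set whose measure lies between
$2\delta(\ell\pm1/|\vv q|)$. Integrating over the other coordinates, we find
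that the $j$th factor has measure between $2\delta(|U_j|\pm1/|\vv q|)$.
Multiplying over $j$ gives the claim.
\end{proof}

\section{The two measure estimates}\label{estimates}

We shall apply Lemma~\ref{full} to the sets $B'(\vv q,\psi(|\vv q|))$.
Conditions (i) and (ii) are checked in turn.

\subsection{Measure of $B'(\vv q,\delta)\cap B'(\vv r,\ve)$}

\begin{lemma}\label{overlap}
If $\vv q,\vv r\in\Z^n\nz$, $\vv q\ne\pm\vv r$ and $0\le\delta,\ve\le1/2$, then
$$
|B'(\vv q,\delta)\cap B'(\vv r,\ve)|\ \le\ 2^m\,(2\delta)^m(2\ve)^m .
$$
\end{lemma}

\begin{proof}
If $\vv q$ and $\vv r$ are linearly independent, then (F2) shows that the larger
set $B(\vv q,\delta)\cap B(\vv r,\ve)$ has measure $(2\delta)^m(2\ve)^m$.
Otherwise, as $B'(-\vv r,\ve)=B'(\vv r,\ve)$, we may assume that
$\vv q=a\vv k$ and $\vv r=b\vv k$, where $\vv k\in\Z^n\nz$ and $a\ne b$ are
coprime positive integers.

We may also assume that the intersection contains a point $\vv X$. Let $\vv p$
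and $\vv s$ be the corresponding integer vectors, so that
$\gcd(\vv p,\vv q)=\gcd(\vv s,\vv r)=1$. If $b\vv p=a\vv s$, then
$b(\vv p,\vv q)=a(\vv s,\vv r)$, and taking greatest common divisors gives
$b=a$, which is false. Hence
$$
1\ \le\ |b\vv p-a\vv s|\ =\ |b(\vv q\vv X+\vv p)-a(\vv r\vv X+\vv s)|
\ <\ b\delta+a\ve .
$$
By symmetry, assume that $2b\delta>1$.

By (F2) with $A=\vv k$, the set $B(\vv q,\delta)\cap B(\vv r,\ve)$ has measure
$\lambda^m$, where
$$
\lambda:=|\{y\in\R/\Z:\|ay\|<\delta,\ \|by\|<\ve\}| .
$$
The points with $\|by\|<\ve$ are $y=t+j/b$ with $|t|<\ve/b$ and
$j=0,\dots,b-1$. For fixed $t$, the $b$ values of $ay$ are equally spaced modulo
one, so at most $2b\delta+1\le4b\delta$ of them satisfy $\|ay\|<\delta$.
Therefore $\lambda\le(2\ve/b)\cdot4b\delta=8\delta\ve$, as required.
\end{proof}

\subsection{Measure of $B'(\vv q,\delta)\cap U$ on average}

For $h\in\N$, let
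\begin{equation}\label{face}
Z_h:=\{h\}\times\{1,\dots,h\}^{n-1}.
\end{equation}
This set consists of $h^{n-1}$ vectors, each of norm $h$. When $n=1$ it is just
$\{h\}$.

\begin{lemma}\label{mass}
Let $nm>1$ and let $U$ be elementary. For all sufficiently large $h$, uniformly
in $0\le\delta\le1/2$,
$$
\sum_{\vv q\in Z_h}|B'(\vv q,\delta)\cap U|\ \ge\ \tfrac13\,h^{n-1}(2\delta)^m\,|U| .
$$
\end{lemma}

\begin{proof}
We may assume that $|U|>0$. If $|\vv q\vv X+\vv p|<\delta$ and
$\gcd(\vv p,\vv q)=d$, then division by $d$ shows that
$\vv X\in B(\vv q/d,\delta/d)$. So $B(\vv q,\delta)\setminus B'(\vv q,\delta)$
is covered by the sets $B(\vv q/d,\delta/d)$ with $d\ge2$ and $d\mid\vv q$,
meaning that $d$ divides every coordinate of $\vv q$. By Lemma~\ref{box}, every
integer vector $\vv q$ of norm $h$ therefore satisfies
\begin{equation}\label{union}
|B'(\vv q,\delta)\cap U|\ \ge\ (2\delta)^m
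\bigg[\,|U|-\frac ch-\sum_{d\ge2,\ d\mid\vv q}\frac1{d^m}
\Big(|U|+\frac{cd}h\Big)\bigg].
\end{equation}
The proportion of $\vv q\in Z_h$ with $d\mid\vv q$ is $d^{-(n-1)}$ if $d\mid h$,
and is zero otherwise. Since $n+m-1\ge2$, the average of the square bracket over
$Z_h$ is at least
\begin{equation}\label{average}
|U|-\frac ch-\sum_{d=2}^h\frac1{d^2}\Big(|U|+\frac{cd}h\Big)
\ \ge\ \Big(2-\frac{\pi^2}6\Big)|U|-\frac{c\,(1+\log h)}h\,.
\end{equation}
As $2-\pi^2/6>1/3$, this exceeds $|U|/3$ for all large $h$.
\end{proof}

\subsection{The conclusion}

Take $Z_h$ as in \eqref{face}, and for $\vv q\in Z_h$ put
$E_{\vv q}:=B'(\vv q,\psi(h))$ and $v_{\vv q}:=(2\psi(h))^m$. Then
$v_{\vv q}\ge|E_{\vv q}|$ by \eqref{size}, and the numbers
$w_h=2^mh^{n-1}\psi(h)^m$ have a divergent sum. All the vectors involved have
positive coordinates, so none is the negative of another, and
Lemma~\ref{overlap} gives (i) with $C=2^m$. Lemma~\ref{mass} gives (ii). By
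Lemma~\ref{full}, almost every $\vv X$ lies in $B'(\vv q,\psi(|\vv q|))$ for
infinitely many $\vv q$, and hence in $\cA'_{n,m}(\psi)$. This proves
Theorem~\ref{t2}, and with it Theorem~\ref{t1}. \qed

\section{The multivariable theory}\label{multi}

For $\Psi:\Z^n\to\R^+$, define $\cA_{n,m}(\Psi)$ and $\cA'_{n,m}(\Psi)$ by
writing $\Psi(\vv q)$ in place of $\psi(|\vv q|)$ in \eqref{main}. The following
statement combines Theorems~4 and~5 of \cite{BV}.

\begin{theorem}\label{t3}
If $m>1$ and $\sum_{\vv q\in\Z^n\nz}\Psi(\vv q)^m=\infty$, then
$|\cA'_{n,m}(\Psi)|=|\cA_{n,m}(\Psi)|=1$.
\end{theorem}

\begin{proof}
As in \S\ref{prelim}, we may suppose that $\Psi\le1/2$. This time, form $Z_h$ by
choosing from each pair $\pm\vv q$ of integer vectors of norm $h$ one at which
$\Psi$ is largest. Put $E_{\vv q}:=B'(\vv q,\Psi(\vv q))$ and
$v_{\vv q}:=(2\Psi(\vv q))^m\ge|E_{\vv q}|$. Then $\sum_hw_h=\infty$, and
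Lemma~\ref{overlap} gives (i). Since $m\ge2$, the square bracket in
\eqref{union} is at least the left-hand side of \eqref{average} for each
individual $\vv q$ of norm $h$. Summing over $Z_h$ gives (ii), and
Lemma~\ref{full} completes the proof.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AHR}
D.~Allen, M.~Hauke-Treuer and F.~A.~Ram\'irez,
\emph{The inhomogeneous Khintchine Theorem in dimension two},
arXiv:2605.19582 (2026).

\bibitem{AR}
D.~Allen and F.~A.~Ram\'irez,
\emph{Independence inheritance and Diophantine approximation for systems of
linear forms}, Int. Math. Res. Not. (2023), no.~2, 1760--1794.

\bibitem{BHV}
V.~Beresnevich, M.~Hauke and S.~Velani,
\emph{Borel--Cantelli, zero-one laws and inhomogeneous Duffin--Schaeffer},
arXiv:2406.19198 (2024).

\bibitem{BV01}
V.~Beresnevich and S.~Velani,
\emph{A note on zero-one laws in metrical Diophantine approximation},
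Acta Arith. \textbf{133} (2008), 363--374.

\bibitem{BV}
V.~Beresnevich and S.~Velani,
\emph{Classical metric Diophantine approximation revisited: the
Khintchine--Groshev theorem}, Int. Math. Res. Not. (2010), no.~1, 69--86;
arXiv:0811.0809.

\bibitem{DS}
R.~J.~Duffin and A.~C.~Schaeffer,
\emph{Khintchine's problem in metric Diophantine approximation},
Duke Math. J. \textbf{8} (1941), 243--255.

\bibitem{G}
P.~X.~Gallagher,
\emph{Metric simultaneous diophantine approximation II},
Mathematika \textbf{12} (1965), 123--127.

\bibitem{K}
S.~Kim,
\emph{Inhomogeneous Khintchine--Groshev theorem without monotonicity},
arXiv:2411.07932 (2024).

\bibitem{R}
F.~A.~Ram\'irez,
\emph{Metric bootstraps for limsup sets}, arXiv:2405.03811 (2024).

\bibitem{Sch}
W.~M.~Schmidt,
\emph{A metrical theorem in diophantine approximation},
Canad. J. Math. \textbf{12} (1960), 619--631.

\bibitem{Spr}
V.~G.~Sprind\v{z}uk,
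\emph{Metric theory of Diophantine approximations},
V.~H.~Winston \& Sons, Washington, D.C., 1979.

\end{thebibliography}
}

\end{document}
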